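\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\I{\mathcal I}
\def\e{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{Classification of harmonic maps with prescribed degrees\\ on the boundary of an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all critical points of the Dirichlet energy among complex valued maps on a doubly connected domain which have modulus one on the boundary. In degree $(p,p)$ there are, up to rotations, two radial solutions and exactly one non radial solution for each positive integer $k\neq p$ satisfying an elementary inequality. These solutions are given by theta functions. The main step is to show that the spectral curve of a non conformal solution has genus at most one. We also compute the infimum of the energy, decide when it is attained, and count the immersed minimal annuli spanning two $p$-fold coaxial circles of equal radius. This answers the three open problems of Hauswirth and Rodiac.
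\end{abstract}

\section{Introduction and statement of the results}

Let $A=\{z\in\C;\ \varrho<|z|<1\}$, $0<\varrho<1$. This paper deals with the maps $u\in H^1(A,\C)$ which solve the semi-stiff problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
\Delta u&=&0&\text{in }A,\\
|u|&=&1&\text{on }\partial A,\\
u\wedge\partial_nu&=&0&\text{on }\partial A,
\end{array}\right.
\end{equation}
where $\partial_n$ is the normal derivative. They are the critical points of $E(u)=\frac12\int_A|\nabla u|^2$ under the constraint $|u|=1$ on $\partial A$. By conformal invariance, our results apply to every smooth bounded doubly connected domain. We write $\I_{p,q}$ for the set of maps satisfying the constraint with degree $p$ on the outer circle and $q$ on the inner one, and $m(p,q)=\inf_{\I_{p,q}}E$.

We use the coordinate $w=x+iy$ given by
\[
z=\sqrt\varrho\,e^{iw},\qquad |y|\le L:=\tfrac12\ln(1/\varrho).
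\]
The Hopf differential of a solution is $c\,z^{-2}dz^2$ for a real constant $c$, that is, $u_w\bar u_w=-c$. The radial solutions in $\I_{p,p}$ are
\[
u_p=\frac{\cosh py}{\cosh pL}\,e^{ipx},\qquad \tilde u_p=\frac{\sinh py}{\sinh pL}\,e^{ipx},\qquad\text{with }\ \tilde u_0=\frac yL .
\]

In a disc, Berlyand, Mironescu, Rybalko and Sandier \cite{BMRS} showed that the solutions are the finite Blaschke products and their conjugates. In an annulus, Berlyand and Mironescu \cite{BM} showed that $u_1$ is always minimizing. Hauswirth and Rodiac \cite{HR} settled the case $p\ne q$: solutions exist only if $pq<0$, and they are explicit holomorphic or antiholomorphic maps. Up to conjugation this leaves $p=q\ge0$, where they obtained the following.

\begin{theorem}[{\cite[Theorems 1.3, 1.5 and 1.6]{HR}}]\label{old}
Let $p\ge2$. There are $0<\varrho_p'\le\varrho_p<1$ such that $u_p$ is the only minimizer in $\I_{p,p}$, up to rotations, when $\varrho>\varrho_p$, and is not a minimizer when $\varrho<\varrho_p'$. For some values of $\varrho$, the class $\I_{p,p}$ contains non radial solutions with $c<0$. They lift to non rotational minimal annuli spanning two $p$-fold coaxial circles.
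\end{theorem}

The uniqueness statement uses the method of Golovaty and Berlyand \cite{GB}, and the non radial solutions come from a local bifurcation. Three problems are left open in \cite{HR}: to describe the minimizers, to find non radial solutions with $c>0$, and to find non constant solutions in $\I_{0,0}$.

We determine all solutions, in every degree and every annulus. For integers $p\ge0$ and $k\ge1$ with $k\ne p$, let $L_{p,k}$ be the positive root of
\begin{equation}\label{Lpk}
\tanh(pL)\tanh(kL)=\min\Big(\frac pk,\frac kp\Big)\quad\text{if }p\ge1,\qquad kL\tanh(kL)=1\quad\text{if }p=0 .
\end{equation}
By a rotation of $u$ we mean a map $\alpha u(x+x_0,y)$ with $|\alpha|=1$ and $x_0\in\R$.

\begin{theorem}\label{main}
Let $p\ge0$. Up to rotations, and without repetition, the solutions of \eqref{P} in $\I_{p,p}$ are
\begin{itemize}
\item[1)] the radial solutions $u_p$ and $\tilde u_p$;
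\item[2)] one non radial solution $u_{p,k}$ for each integer $k\ge1$, $k\neq p$, such that $L<L_{p,k}$.
\end{itemize}
The map $u_{p,k}$ has $c<0$ if $k<p$ and $c>0$ if $k>p$. Its boundary values are $\psi/\bar\psi$ on $\{y=L\}$ and $\sgn(p-k)\,\psi/\bar\psi$ on $\{y=-L\}$, where
\begin{equation}\label{psi}
\psi(w)=e^{ipw/2}\,\frac{\vartheta(kw+a/2)}{\vartheta(kw-a/2)},\qquad \vartheta(t)=\sum_{n\in\Z}(-1)^ne^{-Tn^2+int},
\end{equation}
and $T>0$, $a\in\C$ are determined by $p,k,L$ in Lemma \ref{param}.
\end{theorem}

Thus each $\I_{p,p}$ contains finitely many solutions up to rotations, and their number tends to infinity as $\varrho\to1$. For example, all solutions in $\I_{1,1}$ are radial if and only if $\varrho\le2-\sqrt3$. The theorem answers the second and third problems of \cite{HR}, although $\tilde u_0$ is already enough for the third. The first problem is answered by the next result.

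\begin{theorem}\label{min}
For all $p\ge1$ and $0<\varrho<1$,
\[
m(p,p)=2\pi p-4\pi\max_{1\le n\le p}\frac{n\varrho^n}{1+\varrho^n},
\]
the maximum being taken over integers. The infimum is attained if and only if $\varrho^p+p\varrho\ge p-1$, and then the minimizers are the rotations of $u_p$.
\end{theorem}

The polynomial $\varrho^p+p\varrho-(p-1)$ appears in the work of Dos Santos and Rodiac \cite{DR}, who compared $u_p$ with $u_{p-1}$ and deduced that its root is a lower bound for $\varrho_p$.

Finally, we count the corresponding minimal surfaces in terms of the distance between the two circles.

\begin{theorem}\label{surf}
Let $p\ge1$ and $H>0$. Consider the compact immersed minimal annuli in $\C\times\R$ whose boundary curves are $p$-fold coverings of the two circles $\mathbb S^1\times\{\pm H/2\}$, up to reparametrization and rotation about the axis. Besides coverings of pieces of catenoids, there is exactly one for each $k\in\{1,\dots,p-1\}$ such that
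\[
H<H_{p,k}:=\frac{2pL_{p,k}}{\cosh(pL_{p,k})},
\]
and there is no other.
\end{theorem}

The case $p=1$ is contained in Shiffman's theorem \cite{Sh}. For $p=2$, a non rotational annulus exists if and only if $H<\ln(2+\sqrt3)$, and it is unique.

Let us describe the method and its sources. To a solution with $c\ne0$ we attach two commuting monodromies, and we show that the spectral curve has finite genus as Hitchin \cite{Hi} did for harmonic tori. Encoding a boundary condition by a matrix which intertwines two linear systems is an idea of Sklyanin \cite{Sk}, used by Kilian and Smith \cite{KS} for free boundary annuli of constant mean curvature. In our problem $v=\ln(|u_w|/\sqrt{|c|})$ is harmonic, and on the boundary $v_y$ is a multiple of $\cosh v$ or of $\sinh v$. The second condition is studied through a spectral curve by Hauswirth and Mira \cite{HM} in their classification of Serrin bands, and its elliptic solutions go back to the capillary waves of Kinnersley \cite{Ki}. Our boundary matrix is a complex form of the bicycle correspondence \cite{BLPT}, and the maps $u_{p,k}$ are analogues of Wegner's floating bodies \cite{We}. Similar quotients of sigma functions occur in \cite{FHM}.

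The bound on the genus rests on a positivity property (Lemma \ref{log}): one of the two multipliers has a logarithm outside a half-line. We then count sign changes along the real axis, an argument suggested by the finite-gap analysis of the Peierls model \cite{BDK}.

Section 2 collects preliminary facts. The genus is bounded in Section 3, and Theorems \ref{main}, \ref{min} and \ref{surf} are proved in Sections 4, 5 and 6.

\section{Preliminaries}

\subsection{Properties of solutions of \eqref{P}}

Solutions are smooth up to the boundary and satisfy $u_w\bar u_w=-c\in\R$ \cite[Proposition 2.2 and Lemma 3.1]{HR}. Here $\bar u_w$ means $\partial_w\bar u$. We view them as $2\pi$-periodic maps on the strip $\Sigma=\{|y|\le L\}$. If $c=0$ and $u\in\I_{p,p}$, then $u$ is holomorphic or antiholomorphic, so $E(u)=|\int u_x\wedge u_y|=0$ and $u$ is constant. If $c\ne0$, then $u_w$ does not vanish, and we set
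\[
\kappa=\frac{u_{ww}}{2u_w},\qquad \e=-\sgn c .
\]

\begin{lemma}\label{bdry}
Let $u$ be a solution with $c\ne0$. On $\partial\Sigma$ we have $u_wu_{\bar w}=cu^2$, and $u_w/(iu)$ is real. The signs of $u_w/(iu)$ on the two boundary lines have ratio $\e$. Both degrees of $u$ equal the winding number of $u_w$. If $\kappa$ is constant, then $u$ is a rotation of some $u_p$ or $\tilde u_p$.
\end{lemma}

\begin{proof}
On $\partial\Sigma$ write $u=e^{i\varphi}$ and $u_y=\beta u$ with $\beta$ real. Then
\begin{equation}\label{phi}
2u_w=i(\varphi_x-\beta)u,\qquad 2u_{\bar w}=i(\varphi_x+\beta)u,\qquad \varphi_x^2-\beta^2=-4c .
\end{equation}
This gives the first assertion and the one on degrees. If $c<0$, then $\varphi_x-\beta$ has the sign of $\varphi_x$, which is the sign of the common degree. If $c>0$, it has the sign of $-\beta$, and $\pm\beta\ge0$ on $\{y=\pm L\}$ because $|u|\le1$. If $\kappa$ is constant, then $u_w=Ce^{ipw}$, so the boundary values of $u$ are $\alpha e^{ipx}$ and $\e\alpha e^{ipx}$.
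\end{proof}

\subsection{Elliptic functions}

We refer to \cite[Chapters XX and XXI]{WW} for the classical formulas below. For $T>0$ let $\wp$ be the Weierstrass function of $\Lambda=2\pi\Z+2iT\Z$, and let
\[
\theta(t)=\sum_{n\ge0}(-1)^ne^{-T(n+1/2)^2}\sin\big((n+\tfrac12)t\big),\qquad Z=\theta'/\theta .
\]
The zeros of $\theta$ are simple and form $\Lambda$, the function $Z'+\wp$ is constant, $\partial_T\theta=\theta''$, and $\theta(t+iT)$ is a constant multiple of $e^{-it/2}\vartheta(t)$. For $a\notin\Lambda$ put
\[
\chi(t)=\frac{\theta(a)\,\theta(t)}{\theta'(0)\,\theta(a-t)}\,e^{-Z(a)t}=t+O(t^3).
\]
This function depends only on $a$ modulo $\Lambda$. Translating $t$ by a period multiplies it by a constant, and $\chi(t)\chi(a-t)$ is constant. The addition theorems read
\begin{equation}\label{chi}
\chi(t)\chi(-t)=\frac1{\wp(a)-\wp(t)},\qquad
\frac{\chi'}{\chi}(t)=Z(t)+Z(a-t)-Z(a)=\frac{\wp'(t)+\wp'(a)}{2(\wp(a)-\wp(t))}.
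\end{equation}

\begin{lemma}
For $P\notin\Lambda$ we have
\begin{equation}\label{add}
\big(\chi(t)\chi(t+P)\big)'=\frac{\chi(t)^2}{\chi(-P)}+\frac{\chi(t+P)^2}{\chi(P)} .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $P$ generic. Divide the difference of the two sides by $\chi(t)\chi(t+P)$. The result is an elliptic function whose only possible poles are $0,-P,a,a-P$. Since $\chi(t)=t+O(t^3)$, it vanishes at $0$ and $-P$. It is invariant under $t\mapsto a-P-t$, so it has no pole and is zero.
\end{proof}

Formulas \eqref{chi} and \eqref{add} persist in the limit $T=\infty$, where $\Lambda=2\pi\Z$ and $\theta(t)$ is replaced by $\sin(t/2)$.

We shall need $a=\omega+is$ with $\omega\in\{0,\pi\}$ and $s\in\R$. Then $\bar a\equiv-a$ modulo $\Lambda$, so $\overline{\chi(t)}=-\chi(-\bar t)$. Hence
\begin{equation}\label{real}
\overline{\chi(t)}\,\chi(\bar t+a)\ \text{ is a nonzero constant.}
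\end{equation}
The functions $Y_\omega(s)=iZ(\omega+is)$ are real and odd, $Y_\omega(T)=\frac12$, and for $0<s<2T$
\begin{equation}\label{Y}
\begin{aligned}
Y_0(s)&=\tfrac12\coth\tfrac s2-2\sum_{n\ge1}\frac{\sinh ns}{e^{2nT}-1},&
Y_0'(s)&=-\tfrac14\sum_{n\in\Z}\sinh^{-2}(\tfrac s2+nT),\\
Y_\pi(s)&=\tfrac12\tanh\tfrac s2+\sum_{n\ge1}\frac{\sinh s}{\cosh 2nT+\cosh s},\quad&
Y_\pi'(s)&=\tfrac14\sum_{n\in\Z}\cosh^{-2}(\tfrac s2+nT).
\end{aligned}
\end{equation}
In particular, on this interval,
\begin{equation}\label{signs}
Y_0'<0<\partial_TY_0,\qquad \partial_TY_\pi<0<Y_\pi' .
\end{equation}

\subsection{Sign changes}

\begin{lemma}\label{count}
Let $f\not\equiv0$ be holomorphic in the upper half-plane. Assume that $f$ is continuous up to $\R$ except at finitely many points $\lambda_j$, near which $f=O(|\lambda-\lambda_j|^{-3/4})$, and that $f=O(|\lambda|^{-n-1})$ at infinity for an integer $n\ge0$. Then there are $n+1$ real points at which $\im f$ is nonzero with alternating signs.
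\end{lemma}

\begin{proof}
If $\im f$ vanished on $\R$, then $f$ would extend by reflection to an entire function tending to $0$. So $\im f\not\equiv0$ on $\R$. If the conclusion fails, there is a real polynomial $Q\neq0$ of degree less than $n$ with $Q\im f\ge0$ on $\R$. But $Qf=O(|\lambda|^{-2})$, so Cauchy's theorem gives $\int_\R Qf=0$, a contradiction.
\end{proof}

\section{Spectral curves of solutions of \eqref{P}}

In this section $u$ is a solution with $c\ne0$. We set
\[
X=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and for $\zeta\in\C$ we write $\xi=\zeta\sqrt c$ and $\lambda=\xi^2=c\zeta^2$.

\subsection{Two commuting monodromies}

Let $V_\zeta$ and $\tilde V_\zeta$ be the two-dimensional spaces of holomorphic maps $\Psi$, respectively antiholomorphic maps $\tilde\Psi$, from $\Sigma$ to $\C^2$ such that
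\begin{equation}\label{lax}
\Psi_w=\zeta X_w\Psi,\qquad \tilde\Psi_{\bar w}=-\zeta X_{\bar w}\tilde\Psi .
\end{equation}
On $\partial\Sigma$ we have $X^2=1$, and $X$ anticommutes with $X_x$ and commutes with $X_y$. Hence $XX_w=-X_{\bar w}X$ there, and for $\Psi\in V_\zeta$
\[
\partial_x\big[(1-\zeta X)\Psi\big]=-\zeta X_{\bar w}(1-\zeta X)\Psi\quad\text{on }\partial\Sigma .
\]
So there are linear maps $K_\pm:V_\zeta\to\tilde V_\zeta$ such that $K_\pm\Psi=(1-\zeta X)\Psi$ on $\{y=\pm L\}$. Both multiply Wronskians by $1-\zeta^2$. Define endomorphisms of $V_\zeta$ by
\[
M\Psi=\Psi(\cdot+2\pi),\qquad N=K_-^{-1}K_+\quad(\zeta^2\ne1).
\]
They commute and have determinant $1$. Evaluating solutions at $w$, we regard them as matrices depending on $(w,\zeta)$. Then $M$ and $(1-\zeta^2)N$ are entire in $\zeta$, and both solve $\Xi_w=\zeta[X_w,\Xi]$.

There are two symmetries. First, changing $\zeta$ to $-\zeta$ conjugates $M$ and $N$ by $\sigma_3$. So $m_0=\frac12\operatorname{tr}M$ and $n_0=\frac12\operatorname{tr}N$ are functions of $\lambda$. Second, the antilinear map $J\Psi=\sigma_1\sigma_3\bar\Psi$ anticommutes with $X$, and sends $V_\zeta$ to $\tilde V_{\bar\zeta}$ and $\tilde V_\zeta$ to $V_{\bar\zeta}$. Thus $K_\pm JK_\pm=(1-\bar\zeta^2)J$ on $V_\zeta$. For $\zeta^2\ne1$, the antilinear isomorphism $JK_-:V_\zeta\to V_{\bar\zeta}$ therefore satisfies
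\begin{equation}\label{conj}
M\,JK_-=JK_-\,M,\qquad N\,JK_-=JK_-\,N^{-1}.
\end{equation}

\begin{lemma}\label{zero}
As $\zeta\to0$, $M=1+O(\zeta)$ and $N=1+O(\zeta^2)$.
\end{lemma}

\begin{proof}
The first claim is clear. Let $\Psi=\Psi_0+\zeta\Psi_1+\dots$ be the solution with a given value $\Psi_0$ at some point, and write $K_\pm\Psi=\Psi_0+\zeta\tilde\Psi_1^\pm+\dots$ By \eqref{lax}, the function $\Psi_1-\tilde\Psi_1^\pm-X\Psi_0$ is constant on $\Sigma$. It vanishes on $\{y=\pm L\}$, so $\tilde\Psi_1^+=\tilde\Psi_1^-$.
\end{proof}

Choose $\phi,\tilde\phi$ on $\Sigma$ with $i\sqrt c\,\phi^2=u_w$ and $i\sqrt c\,\tilde\phi^2=-u_{\bar w}$. Let $G=\operatorname{diag}(\phi,1/\phi)$ and $\tilde G=\operatorname{diag}(\tilde\phi,1/\tilde\phi)$.

\begin{lemma}\label{infty}
As $\xi\to\infty$,
\[
G^{-1}MG=\pm e^{2\pi i\xi\sigma_1}+O\big(|\xi|^{-1}e^{2\pi|\im\xi|}\big),\qquad
n_0=\pm\cosh4L\xi+O\big(|\xi|^{-1}e^{4L|\re\xi|}\big).
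\]
\end{lemma}

\begin{proof}
In the frame $G$, the first system in \eqref{lax} has matrix $i\xi\sigma_1-\kappa\sigma_3$. The further change of frame $1+\frac{\kappa}{2i\xi}\sigma_1\sigma_3$ turns it into $i\xi\sigma_1+O(1/\xi)$. By Gronwall's lemma, the transfer matrix in the frame $G$ along a segment from $w$ to $w+\delta$ is
\[
e^{i\xi\delta\sigma_1}+O\big(|\xi|^{-1}e^{|\im(\xi\delta)|}\big).
\]
Taking $\delta=2\pi$ gives the first formula. The same estimate holds for the second system in the frame $\tilde G$, with $\bar\delta$ in place of $\delta$. On $\partial\Sigma$, Lemma \ref{bdry} gives $u=\pm\phi\tilde\phi$, so $\tilde G^{-1}(1-\zeta X)G=\mp\zeta\sigma_1+O(1)$. Now $N$ is obtained by going up a vertical segment with the first system, applying $1-\zeta X$, going down with the second system, and applying $(1-\zeta X)^{-1}$. Its leading term is thus $\pm e^{-4L\xi\sigma_1}$.
\end{proof}

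\subsection{The spectral polynomial}

By the first symmetry, the traceless parts of $M$ and $N$ have the form
\[
\Xi=\begin{pmatrix}h&\zeta u_w\,b\\ \zeta\bar u_w\,d&-h\end{pmatrix},
\]
where $h,b,d$ are functions of $(w,\lambda)$. The equation $\Xi_w=\zeta[X_w,\Xi]$ becomes
\begin{equation}\label{kill}
h_w=\lambda(b-d),\qquad b_w+2\kappa b=-2h,\qquad d_w-2\kappa d=2h,
\end{equation}
and $\det\Xi=\lambda bd-h^2$ does not depend on $w$.

The triple $(h,b,d)$ of $M$ is entire in $\lambda$, and it is not identically zero by Lemma \ref{infty}. Since \eqref{kill} is linear, its order of vanishing at a given $\lambda$ does not depend on $w$. Divide it by an entire function $m_1(\lambda)$ with the same zeros. From now on $(h,b,d)$ is the resulting nowhere vanishing solution of \eqref{kill}, $\Xi$ is its matrix, and $R(\lambda)=\det\Xi$. As $N$ commutes with $\Xi$,
\begin{equation}\label{MN}
M=m_0+m_1\Xi,\qquad N=n_0+n_1\Xi,\qquad m_0^2+m_1^2R=n_0^2+n_1^2R=1 .
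\end{equation}
Here $n_0,n_1$ depend only on $\lambda$ and are holomorphic except for at most a simple pole at $\lambda=c$. The off-diagonal entries of $N$ are odd in $\zeta$, hence $O(\zeta^3)$ by Lemma \ref{zero}. So the whole triple of $N$ vanishes at $\lambda=0$, that is,
\begin{equation}\label{closing}
n_1(0)=0 .
\end{equation}
At a zero $\lambda\neq c$ of $R$ we have $m_0^2=n_0^2=1$, which Lemma \ref{infty} forbids for large $\lambda$. So $R$ has finitely many zeros. After multiplying $\Xi$ by an entire function of $\lambda$ without zeros, we may assume that $R$ is a monic polynomial.

On the curve $\eta^2=R(\lambda)$, the joint eigenvalues of $M$ and $N$ are
\[
\mu=m_0+im_1\eta,\qquad \nu=n_0+in_1\eta .
\]
Changing the sign of $\eta$ inverts both.

\begin{proposition}\label{poly}
The polynomial $R$ is real and has odd degree $2g+1$. After a change of sign of $\Xi$ if necessary, $b$ and $d$ are monic polynomials of degree $g$ in $\lambda$. For real $\lambda\ne c$:
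\begin{itemize}
\item[1)] if $R(\lambda)\ge0$, then $|\mu|=1$ and $\nu$ is real;
\item[2)] if $R(\lambda)\le0$, then $\mu$ is real and $|\nu|=1$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $G^{-1}\Xi G=\left(\begin{smallmatrix}h&i\xi b\\ i\xi d&-h\end{smallmatrix}\right)$. On the circles $|\xi|=j+\frac14$, with $j$ a large integer, Lemma \ref{infty} shows that this matrix is a scalar multiple of $\sigma_1+O(1/\xi)$. On these circles, therefore, $d/b\to1$, $h=O(|b|)$ and $R=\lambda b^2(1+o(1))$. By Cauchy's estimates $h,b,d$ are polynomials, and the claims on degrees follow.

By \eqref{conj}, $m_0$ is real on $\R$, and the traceless part of $M$ vanishes to the same order at conjugate values of $\lambda$. So the zeros of $R=(1-m_0^2)/m_1^2$ are symmetric, and $R$ is real. Then $m_1^2$ is real on $\R$. It is positive near $-\infty$ by Lemma \ref{infty}, so $m_1$ is real on $\R$. This gives the statements on $\mu$.

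For real $\lambda$, \eqref{conj} shows that $(\bar\mu,1/\bar\nu)$ is a pair of joint eigenvalues, so it equals $(\mu,\nu)$ or $(1/\mu,1/\nu)$. This gives the statements on $\nu$ where $\mu^2\ne1$, and elsewhere by continuity. At zeros of $R$ they follow from \eqref{MN}.
\end{proof}

\subsection{A logarithm of $\nu$}

Let $\Gamma=\{\lambda\in\R;\ \lambda/c\ge1\}$ and $\Gamma^\circ=\Gamma\setminus\{c\}$. We put $\gamma=\frac1{2\pi}\ln|\mu|$.

\begin{lemma}\label{log}
If $\lambda\notin\Gamma$, then $\nu e^{-4iL\gamma}\notin(-\infty,0]$.
\end{lemma}

\begin{proof}
Let $\Psi\ne0$ satisfy $M\Psi=\mu\Psi$ and $N\Psi=\nu\Psi$, and let $\tilde\Psi=K_-\Psi=\nu^{-1}K_+\Psi$. The function $e^{-2\gamma\bar w}\Psi^*\tilde\Psi$ is antiholomorphic and $2\pi$-periodic. Its integrals over a period of the two boundary lines are therefore equal, which means that
\[
\nu e^{-4iL\gamma}I_-=I_+,\qquad I_\pm=\int_0^{2\pi}e^{-2\gamma x}\,\big[\Psi^*(1-\zeta X)\Psi\big](x\pm iL)\,dx .
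\]
On $\partial\Sigma$ the matrix $X$ is Hermitian with norm one. So $I_+$ and $I_-$ are positive multiples of points of the segment $[1-\zeta,1+\zeta]$. Since $\zeta^2\notin[1,\infty)$, this segment does not contain $0$, and $I_+/I_-\notin(-\infty,0]$.
\end{proof}

Over $\C\setminus\Gamma$ we can now define, with the principal logarithm,
\[
\ell=\operatorname{Log}\big(\nu e^{-4iL\gamma}\big)+4iL\gamma .
\]
This is a continuous logarithm of $\nu$, so it is holomorphic in $\lambda$ where $R\neq0$. It is odd in $\eta$, and $\sinh\ell=in_1\eta$. From $|\im\ell-4L\gamma|<\pi$, Lemma \ref{infty} and the order of the pole of $n_0$, we get
\begin{equation}\label{growth}
\ell=O(|\lambda|^{1/2})\ \text{ as }\lambda\to\infty,\qquad \ell=O\big(\big|\ln|\lambda-c|\big|\big)\ \text{ as }\lambda\to c .
\end{equation}
On $\Gamma^\circ$ we take boundary values from the upper half-plane. They exist because $\nu$ is continuous and nonzero there. Proposition \ref{poly} gives, for real $\lambda\ne c$,
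\begin{equation}\label{bv}
\begin{cases}
\re\ell=0&\text{if }R\le0,\\
\im\ell=0&\text{if }R\ge0\text{ and }\lambda\notin\Gamma,\\
\im\ell\in\{0,\pi,-\pi\}&\text{if }R\ge0\text{ and }\lambda\in\Gamma^\circ .
\end{cases}
\end{equation}

\subsection{The genus is at most one}

\begin{proposition}\label{genus}
We have $g\le1$. If $g=1$, then $R$ has real zeros $\lambda_0\le\lambda_1\le\lambda_2$, with
\[
\lambda_2<0\ \text{ if }c<0,\qquad \lambda_0\le0<\lambda_1\ \text{ if }c>0 .
\]
Moreover, no meromorphic function on $\C$ coincides with $u$ on both lines of $\partial\Sigma$.
\end{proposition}

\begin{proof}
Write $R=S^2R_1$, where $S$ is monic with all its zeros in $\Gamma$, and the zeros of $R_1$ in $\Gamma$ are simple. Let $\deg R_1=2g_1+1$ and $\eta_1=\eta/S$. We call \emph{bands} the components of $\{\lambda\in\R;\ R_1>0\}$.

\medskip\noindent\textbf{Step 1:} \emph{The zeros of $R_1$ are real and simple, and every band meets $\Gamma^\circ$.}

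The function $f=\ell/(\lambda\eta_1)$ is even in $\eta$, so it is a function of $\lambda$. Outside $\Gamma$, $\ell$ vanishes at the zeros of $R$ and at $\lambda=0$. By $\sinh\ell=in_1\eta$ and \eqref{closing}, $f$ is bounded near these points. So $f$ is holomorphic in $\C\setminus\Gamma$. It is not identically zero, since $n_0=\cosh\ell$ is unbounded. By \eqref{growth}, Lemma \ref{count} applies to $f$ with $n=g_1$.

By \eqref{bv}, $\im f$ can be nonzero on $\R$ only on the intersections of the bands with $\Gamma^\circ$. On each such interval $\im\ell$ is constant, so $\im f$ does not change sign. Hence at least $g_1+1$ bands meet $\Gamma^\circ$. Between them lie at least $2g_1$ zeros of $R_1$, which are simple because they belong to $\Gamma$. The remaining zero must then be real and simple too. So there are exactly $g_1+1$ bands, they all meet $\Gamma^\circ$, and $\im f$ is nonzero with alternating signs on these intersections.

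Let $B=\{\lambda\in\R;\ R_1\ge0\}$, and fix a holomorphic branch of $\eta_1$ on $\C\setminus B$. Its boundary values from above also alternate in sign from one band to the next. Changing the branch if necessary, we obtain
\begin{equation}\label{pi}
\im\ell=\pi\quad\text{on }B\cap\Gamma^\circ .
\end{equation}

\noindent\textbf{Step 2:} \emph{The origin and the zeros of $S$ belong to $B$.}

The function $\gamma$ is harmonic on the connected set $\C\setminus B$, and it extends continuously by $0$ on $B$. The identity $2\cosh2\pi\gamma=|m_0+1|+|m_0-1|$ and Lemma \ref{infty} give $|\gamma|-|\im\sqrt\lambda|\to0$ as $\lambda\to\infty$. Say that $\gamma>0$ near $-\infty$ on the real axis, the other case being symmetric. Let $\delta>0$. On a large circle, $\gamma$ is positive on the arc $|\im\sqrt\lambda|\ge\delta$ and is at least $-2\delta$ on the remaining arc. The maximum principle gives $\gamma\ge0$ in $\C$, and then $\gamma>0$ in $\C\setminus B$. But $\mu^2=1$ at the origin and at the zeros of $S$.

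\medskip\noindent\textbf{Step 3:} \emph{We have $R(c)\ne0$, and the last assertion holds.}

The band whose closure contains $0$ meets $\Gamma^\circ$, so it contains $c$. By \eqref{bv} and \eqref{pi}, $\im\ell$ jumps at $c$. If $N$ were holomorphic at $\zeta=1$, then $\nu$ would be holomorphic and nonzero near $c$, and there would be no jump. So the value $N^\sharp$ at $\zeta=1$ of $(1-\zeta^2)N=\operatorname{adj}(K_-)K_+$ is not zero.

At $\zeta=1$ the map $K_\pm$ has rank one. Its kernel is spanned by a solution $\Psi_\pm$ with $X\Psi_\pm=\Psi_\pm$ on $\{y=\pm L\}$. Its image is spanned by $J\Psi_\pm$, since $XJ\Psi_\pm=-J\Psi_\pm$ on that line. Thus $\operatorname{adj}(K_-)$ has kernel $\C J\Psi_-$ and image $\C\Psi_-$. As $N^\sharp\ne0$, the solutions $\Psi_+$ and $\Psi_-$ are independent, and they span the kernel and the image of $N^\sharp$. The nonzero traceless matrix $\Xi$ commutes with $N^\sharp$, so it is diagonal in this basis. Hence $R(c)\neq0$.

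The quotient of the two components of $\Psi_\pm$ equals $u$ on $\{y=\pm L\}$. A meromorphic function equal to $u$ on both lines would equal both quotients in $\Sigma$, contradicting their independence.

\medskip\noindent\textbf{Step 4:} \emph{Conclusion.}

Consider in the upper half-plane
\[
f_1=\frac{\ell-i\pi}{\eta}=O(|\lambda|^{-g}).
\]
By Steps 2 and 3, the zeros of $S$ lie in $B\cap\Gamma^\circ$. At such a point $\ell=i\pi$ by \eqref{bv} and \eqref{pi}, and $\sinh(\ell-i\pi)=-in_1\eta$ shows that $f_1$ is bounded nearby. The other singularities of $f_1$ are at simple zeros of $R$ and at $c$, and they are allowed in Lemma \ref{count}.

By \eqref{bv} and \eqref{pi}, $\im f_1$ vanishes on $\R$ except on $\{R>0\}\setminus\Gamma$, where it equals $-\pi/\eta$. This set is a single interval, because every band meets $\Gamma^\circ$. So $\im f_1$ does not change sign, and Lemma \ref{count} excludes $g\ge2$.

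Let $g=1$. If $g_1=1$, then both $(\lambda_0,\lambda_1)$ and $(\lambda_2,\infty)$ meet $\Gamma^\circ$. If $g_1=0$, then $B=[\lambda_0,\infty)$ and $\lambda_1=\lambda_2\in\Gamma$. Since $0\in B$, the stated inequalities follow in both cases.
\end{proof}

\section{The case $c\neq0$: classification of solutions}

In this section $\omega=0$ always goes with $\e=1$, and $\omega=\pi$ with $\e=-1$.

\subsection{The parameters}

Let $p\ge0$ and $k\ge1$. The non radial solutions are governed by the system
\begin{equation}\label{sys}
2Y_\omega(s)=\frac pk,\qquad \frac1{2s}\int_{r-s}^{r+s}Y_0=r\,\frac{Y_\omega(s)}s,\qquad 0\le s<r<2T-s .
\end{equation}
The value $s=0$ occurs only for $p=0$ and $\omega=\pi$. The second equation then means $Y_0(r)=rY_\pi'(0)$.

\begin{lemma}\label{param}
Let $T\in(0,\infty)$. The system \eqref{sys} has a solution $(s,r)$ if and only if either $\omega=0$ and $k<p$, or $\omega=\pi$ and $k>p$. The solution is then unique, and
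\begin{equation}\label{flow}
\frac{ds}{dT}=-\frac{\partial_TY_\omega(s)}{Y_\omega'(s)},\qquad \frac{dr}{dT}=-\frac{\partial_TY_\omega(r)}{Y_\omega'(s)} .
\end{equation}
The map $T\mapsto r$ is an increasing bijection from $(0,\infty)$ onto $(0,2kL_{p,k})$. Thus for $L<L_{p,k}$ the condition $r=2kL$ determines $T$ and $a=\omega+is$.
\end{lemma}

\begin{proof}
The inequalities in \eqref{sys} force $s<T$. Between $0$ and $T$, the function $2Y_0$ decreases from $+\infty$ to $1$, and $2Y_\pi$ increases from $0$ to $1$. This settles the first equation. The difference of the two sides of the second equation has negative derivative in $r$ on $(s,2T-s)$. It goes from $+\infty$ to $-\infty$, because $Y_0$ has simple poles at $0$ and $2T$. So the solution exists, is unique, and depends smoothly on $T$ and on the real parameter $p/k$.

The first formula in \eqref{flow} is immediate. For the second we may assume $s>0$, by continuity in $p/k$. Put $a=\omega+is$ and $P=\omega+ir$, and denote $d/dT$ by a dot. By \eqref{sys}, the quantities
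\[
Z(a)\qquad\text{and}\qquad \log\theta(a+P)-\log\theta(a-P)-2Z(a)P
\]
do not depend on $T$. By \eqref{chi},
\begin{align*}
Q_1&:=Z(a+P)+Z(a-P)-2Z(a)=\frac{\wp'(a)}{\wp(a)-\wp(P)}\neq0,\\
Q_2&:=Z(a+P)-Z(a-P)=2Z(P)-\frac{\wp'(P)}{\wp(a)-\wp(P)},
\end{align*}
so that $\partial_PQ_1=Q_1(2Z(P)-Q_2)$. We use the heat equation in the form $\partial_T\log\theta=Z'+Z^2$. Differentiating the first constant quantity gives $\dot a+2Z(a)=\wp'(a)/Z'(a)$. Differentiating the second gives
\[
0=Q_1\dot P+Q_2\dot a+\partial_PQ_1+Q_2\big(Q_1+2Z(a)\big)=Q_1\big(\dot P+2Z(P)\big)+Q_2\frac{\wp'(a)}{Z'(a)} .
\]
Since $\wp(a)-\wp(P)=Z'(P)-Z'(a)$, this reduces to
\[
Z'(a)\dot P=-Z''(P)-2Z(P)Z'(P)=-\partial_TZ(P),
\]
which is the second formula in \eqref{flow}.

By \eqref{signs}, $\dot r>0$. Clearly $r<2T\to0$ as $T\to0$. As $T\to\infty$, the monotone functions defining $s$ and $r$ converge locally uniformly, by \eqref{Y}. For $p\geq1$ it follows that $(s,r)$ tends to the solution of
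\[
\tanh\frac s2=\min\Big(\frac pk,\frac kp\Big),\qquad \sinh\frac{r+s}2=e^{pr/k}\sinh\frac{r-s}2 .
\]
The last equation says that $\tanh\frac r2\tanh\frac{pr}{2k}=\tanh\frac s2$. For $p=0$ the limit equation is $\coth\frac r2=\frac r2$. In both cases $r\to2kL_{p,k}$ by \eqref{Lpk}.
\end{proof}

Next we express the second equation of \eqref{sys} in terms of $\chi$ and $F(t)=\int_0^t\chi^2$.

\begin{lemma}\label{equiv}
Assume the first equation and the inequalities in \eqref{sys}. Let $a=\omega+is$ and $P_\pm=\omega\mp ir$. Then $F$ is meromorphic, and the second equation is equivalent to
\begin{equation}\label{match}
\chi(P_+)=\e\chi(P_-),\qquad \chi(-P_+)=\e\chi(-P_-),\qquad F(P_+)=F(P_-).
\end{equation}
\end{lemma}

\begin{proof}
The four values of $\chi$ are finite and nonzero. The first two conditions are equivalent to each other, because $-P_\pm=P_\mp-2\omega$. From the definition of $\chi$,
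\[
\frac{\chi(P_-)}{\chi(P_+)}=\e\,\frac{\theta(i(r+s))}{\theta(i(r-s))}\,e^{-2rY_\omega(s)}=\e\exp\Big(\int_{r-s}^{r+s}Y_0-2rY_\omega(s)\Big).
\]
If $s>0$, the first condition is thus the second equation of \eqref{sys}. In this case $\wp'(a)\ne0$, and \eqref{chi} gives $\wp'(a)F(t)=1+\chi(t)/\chi(-t)$. So the third condition follows from the first two.

If $s=0$, then $a=\pi$ and the first two conditions always hold. Now $\chi^2=1/(\wp-\wp(\pi))$ is a constant multiple of $\wp(t+\pi)-\wp(\pi)=Z'(\pi)-Z'(t+\pi)$. Hence $F(P_-)-F(P_+)$ is a nonzero multiple of $Y_0(r)-rY_\pi'(0)$.
\end{proof}

\subsection{Construction of the non radial solutions}

Assume \eqref{sys} with $r=2kL$, and set
\begin{equation}\label{t}
t=kw+\frac a2+iT,\qquad \tilde t=\bar t+a+2iT=t+\omega-2iky .
\end{equation}
Then $\chi(t)$ is a constant multiple of the function $\psi$ in \eqref{psi}. Since $r+s<2T$, it has no zero or pole in $\Sigma$. Its square is $2\pi$-periodic with winding number $p$, because $\vartheta$ is positive on $\R$ and has no zero in $\{|\im t|<T\}$. By \eqref{real}, $\chi(\tilde t)$ is a constant multiple of $1/\bar\psi$. Consider the harmonic function
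\begin{equation}\label{U}
U=\frac{F(t)}{\chi(-P_+)}+\frac{F(\tilde t)-F(P_+)}{\chi(P_+)} .
\end{equation}
We have $\tilde t=t+P_\pm$ on $\{y=\pm L\}$. Integrating \eqref{add} from $0$, and using only the first two conditions in \eqref{match}, we find
\begin{equation}\label{Ub}
U=\chi(t)\chi(\tilde t)\ \text{ on }\{y=L\},\qquad U=\e\chi(t)\chi(\tilde t)+\frac{F(P_-)-F(P_+)}{\chi(P_+)}\ \text{ on }\{y=-L\}.
\end{equation}
By the third condition, a constant multiple $u=u_{p,k}$ of $U$ has boundary values $\psi/\bar\psi$ and $\e\psi/\bar\psi$. Its differential and its boundary values are $2\pi$-periodic, so $u\in\I_{p,p}$.

On each boundary line, $u_w/u=C|\psi|^2$ and $u_{\bar w}/u=C'|\psi|^{-2}$ for nonzero constants $C,C'$. Their sum $u_x/u$ is purely imaginary. The function $|\psi|^2$ is a multiple of $\chi(t)/\chi(t+P_\pm)$, so it is not constant on the line. Therefore $C$ and $C'$ are purely imaginary, and $u_y/u=i(u_w-u_{\bar w})/u$ is real. So $u_{p,k}$ solves \eqref{P}, and $\sgn c=-\e$ by Lemma \ref{bdry}. The same lemma and \eqref{chi} give
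\begin{equation}\label{c}
c=\frac{k^2}{\chi(P_+)\chi(-P_+)}=k^2\big(\wp(a)-\wp(P_+)\big).
\end{equation}
Finally, $\kappa=k\chi'(t)/\chi(t)$ has least positive period $2\pi/k$ in $w$. So $u_{p,k}$ is not radial, and different values of $k$ give solutions which are not rotations of each other.

\subsection{There are no other solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in\I_{p,p}$ be a solution which is not a rotation of $u_p$ or $\tilde u_p$. By Section 2.1, $c\ne0$ and $\kappa$ is not constant. If $g=0$, then $b=d=1$, and \eqref{kill} shows that $\kappa=-h$ is constant. So $g=1$ by Proposition \ref{genus}.

\medskip\noindent\textbf{Step 1:} \emph{The form of $u_w$.}

Write $b=\lambda-b_0(w)$, and let $h_0$ be the value of $h$ at $\lambda=0$. It is a constant with $h_0^2=-R(0)$. Evaluating the second equation of \eqref{kill} at $\lambda=b_0(w)$ and at $\lambda=0$, we get
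\[
b_0'^2=-4R(b_0),\qquad 2\kappa b_0=2h_0-b_0' .
\]
If $b_0$ were a nonzero constant, $\kappa$ would be constant. If $b_0\equiv0$, then $h=-\kappa\lambda$ and $R$ would have a multiple zero at $0$, contrary to Proposition \ref{genus}. So $b_0$ is a non constant $2\pi$-periodic solution of a Weierstrass equation with real roots. Hence there are $T\in(0,\infty]$, an integer $k\ge1$ and $w_0\in\C$ such that
\[
b_0=\tfrac13(\lambda_0+\lambda_1+\lambda_2)-k^2\wp(t),\qquad t=k(w-w_0).
\]
The right-hand side takes every value in $(\lambda_2,\infty)$ for $t\in i\R$, and every value in $[\lambda_0,\lambda_1)$ for $t\in\pi+i\R$. By Proposition \ref{genus} it vanishes at a point $a=\omega+is$, with $\omega=0$ if $c<0$ and $\omega=\pi$ if $c>0$. Replacing $s$ by $-s$ if necessary, we have $2h_0=k^3\wp'(a)$. Then $\kappa=k\chi'(t)/\chi(t)$ by \eqref{chi}. Using $u_{\bar w}=-c/\overline{u_w}$ and \eqref{real}, we obtain nonzero constants $C_1,C_2$ with
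\[
u_w=C_1\chi(t)^2,\qquad u_{\bar w}=C_2\chi(\bar t+a)^2 .
\]

\noindent\textbf{Step 2:} \emph{The boundary conditions.}

On $\Sigma$, the variable $\tau=\im t$ ranges over an interval $I=[\tau_-,\tau_+]$ of length $r=2kL$. Since $u_w$ has no zero or pole, $I$ meets neither $2T\Z$ nor $s+2T\Z$. (If $T=\infty$, read $T\Z=\{0\}$.) Put $P_\pm=a-2i\tau_\pm$. By Lemma \ref{bdry},
\begin{equation}\label{D}
u=D_\pm\chi(t)\chi(t+P_\pm)\quad\text{on }\{y=\pm L\},
\end{equation}
with $D_\pm^2=C_1C_2/c$. By \eqref{real}, $D_\pm u_w/u$ is the same multiple of $|\chi(t)|^2$ on both lines, so the same lemma gives $D_+=\e D_-$.

If $P_\pm\in\Lambda$, then $u$ and $u_x=u_w+u_{\bar w}$ are both multiples of $\chi(t)^2$ on a line, and $\kappa$ is constant. So $P_\pm\notin\Lambda$, and the functions $\chi(t)^2$ and $\chi(t+P_\pm)^2$ are linearly independent. Comparing $u_x=u_w+u_{\bar w}$ with \eqref{add} gives $C_1=kD_\pm/\chi(-P_\pm)$ and $C_2=kD_\pm/\chi(P_\pm)$. These values of $\chi$ are thus finite and nonzero, and
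\begin{equation}\label{two}
\chi(P_+)=\e\chi(P_-),\qquad\chi(-P_+)=\e\chi(-P_-).
\end{equation}

\noindent\textbf{Step 3:} \emph{The function $\chi$ has a pole inside each of the segments $[P_+,P_-]$ and $[-P_+,-P_-]$.}

On each of the lines $\pm\omega+i\R$, $\chi$ is a constant multiple of a real function. If $\omega=\pi$, it has no zero there and $\e=-1$, so the claim follows from \eqref{two}.

If $\omega=0$, then $\e=1$, and by Rolle's theorem it suffices to show that $\chi'$ has no zero on $i\R$. The zeros of $\chi$ are simple. On $i\R$, $\wp$ is at most the smallest root of the Weierstrass cubic. So $\wp'^2$ is a strictly monotone function of $\wp$ there, and $\wp''>0$. By \eqref{chi}, $\chi'/\chi$ could only vanish where $\wp(t)=\wp(a)$. But $t\equiv a$ is a pole, and at $t\equiv-a\not\equiv a$ its value is $\wp''(a)/(2\wp'(a))\ne0$.

\medskip\noindent\textbf{Step 4:} \emph{The position of the strip.}

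Step 3 says that the interior of $I$ meets both $T\Z$ and $s+T\Z$. As $I$ avoids $2T\Z$, we must have $T<\infty$. After translating $t$ and $a$ by imaginary periods, we may assume that
\[
T\ \text{and}\ T+s\ \text{are interior to }I,\qquad I\subset(0,2T)\cap(s,s+2T).
\]
The midpoint $\tau_0$ of $I$ then satisfies $|\tau_0-T|<T/2$ and $|\tau_0-s-T|<T/2$. Hence $|2\tau_0-s-2T|<T$.

By \eqref{two} and \eqref{chi}, $\wp(P_+)=\wp(P_-)$, so $P_+\equiv\pm P_-$ modulo $\Lambda$. Suppose that $P_+\equiv P_-$. Then $\chi(t+P_+)/\chi(t+P_-)$ is constant, equal to $\e$ by \eqref{two}. The two meromorphic functions in \eqref{D} then coincide, which Proposition \ref{genus} forbids. So $P_++P_-\in\Lambda$, that is, $2\tau_0-s\in T\Z$. It follows that
\[
\tau_0=T+\frac s2,\qquad |s|<r<2T-|s| .
\]
After a translation in $x$, the variable $t$ is the one in \eqref{t}. The winding number of $u_w$ is $2kY_\omega(s)$, and it equals $p\ge0$. This gives $s\ge0$ and the first equation of \eqref{sys}.

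Adding $2iT$ to $P_\pm$ gives $P_\pm=\omega\mp ir$. This preserves \eqref{two}, and only rescales $C_2$ and $D_\pm$. The map $u$ and the function $D_+U$, with $U$ as in \eqref{U}, have the same differential and agree on $\{y=L\}$. So $u=D_+U$. Comparing \eqref{Ub} and \eqref{D} on $\{y=-L\}$ gives $F(P_+)=F(P_-)$. By Lemma \ref{equiv} the whole system \eqref{sys} holds. By Lemma \ref{param}, $k\ne p$, $L<L_{p,k}$, and $u$ is a rotation of $u_{p,k}$.
\end{proof}

\section{Minimizing solutions}

This section is independent of the previous ones. We use Fourier series, as Berlyand and Mironescu \cite{BM} did for $p=1$.

\begin{proof}[Proof of Theorem \ref{min}]
Write the traces of $u\in\I_{p,p}$ on $\{y=\pm L\}$ as $\sum_{n\in\Z}(a_n\pm b_n)e^{inx}$, and let $\pi_n=|a_n|^2+|b_n|^2$. Parseval's identity and the formula $\deg\big(\sum c_ne^{inx}\big)=\sum n|c_n|^2$ for circle valued $H^{1/2}$ maps \cite{Br} give
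\[
\sum\pi_n=1,\qquad\sum n\pi_n=p .
\]
Let $\delta(t)=t(1-\tanh tL)$, so that $\delta(n)=2n\varrho^n/(1+\varrho^n)$. Comparing $u$ with the harmonic extension of its trace, we get
\begin{equation}\label{four}
\frac{E(u)}{2\pi}\ge\sum\big(n\tanh(nL)|a_n|^2+n\coth(nL)|b_n|^2\big)\ge p-\sum\pi_n\delta(n),
\end{equation}
where $n\coth(nL)$ means $1/L$ for $n=0$. Both inequalities are equalities exactly when $u$ is harmonic and all $b_n$ vanish. We have
\[
\delta'(t)=(1-\tanh tL)\big(1-tL(1+\tanh tL)\big),\qquad \delta''(t)=-\frac{2L(1-tL\tanh tL)}{\cosh^2tL}.
\]
So $\delta$ increases up to a point $t_0>0$, decreases afterwards, and is strictly concave on $[0,t_0]$. Let $p_*\ge1$ be the largest integer at which $\delta$ attains its maximum over $\Z$.

If $p<p_*$, then $p<t_0$. The tangent to $\delta$ at $p$ has slope in $(0,1)$ and is positive at $0$. It lies strictly above $\delta$ except at $p$: on $[0,t_0]$ by concavity, beyond $t_0$ by monotonicity, and for $t<0$ because $\delta(t)<t$. Hence $\sum\pi_n\delta(n)\le\delta(p)$, with equality only if $\pi_p=1$. By \eqref{four}, the minimizers are the rotations of $u_p$.

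If $p\ge p_*$, then \eqref{four} gives $E(u)\ge2\pi(p-\delta(p_*))$. Equality requires $\pi_n=0$ for $n>p_*$. As $\sum n\pi_n=p$, it holds exactly when $p=p_*$ and $u$ is a rotation of $u_p$. On the other hand, inserting bubbles gives $m(p,p)\le m(p_*,p_*)+2\pi(p-p_*)$ \cite[Lemma 2.2]{HR}. So $m(p,p)=2\pi(p-\delta(p_*))$.

This proves the formula for $m(p,p)$. The infimum is attained if and only if $p\le p_*$. This is equivalent to $\delta(p)\ge\delta(p-1)$, that is, to $\varrho^p+p\varrho\ge p-1$.
\end{proof}

\section{Minimal annuli spanning two coaxial circles}

\begin{proof}[Proof of Theorem \ref{surf}]
We first recall the correspondence of \cite[Section 5.2]{HR}. Parametrize the annulus conformally by $\Sigma/2\pi\Z$, so that $\{y=L\}$ goes to the upper circle with degree $p$. The height is harmonic, hence equal to $Hy/(2L)$. For the horizontal part $u$, conformality reads $u_w\bar u_w=H^2/(16L^2)$. In particular $u_y\perp u_x\neq0$, so $u$ solves \eqref{P} with $c<0$ and
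\[
H=4L\sqrt{-c}.
\]
Conversely, each solution in $\I_{p,p}$ with $c<0$ gives such an annulus. The maps $u_p$ give the coverings of catenoids. By Theorem \ref{main}, the other annuli come from the maps $u_{p,k}$ with $k<p$, and different pairs $(k,L)$ give different annuli. It remains to prove that, for fixed $k$, the map $T\mapsto H$ is a bijection from $(0,\infty)$ onto $(0,H_{p,k})$.

Write $Y=Y_0$ and $D=Y'(r)-Y'(s)$. Since $Y'(s)-\wp(is)$ does not depend on $s$, \eqref{c} gives $-c=k^2D$ and $H^2=4r^2D$. By the heat equation and \eqref{Y},
\[
W:=\partial_TY=-Y''-2YY',\qquad W(s)=\sum_{n\ge1}\frac{n\sinh ns}{\sinh^2nT}.
\]
The function $Y''^2$ is a cubic polynomial in $Y'$ with leading coefficient $-4$. Therefore
\[
Y''W-Y'W'=Y'Y'''+2Y'^3-Y''^2
\]
is an affine function of $Y'$. Near $0$ we have $Y'\sim-s^{-2}$ and $Y''\sim2s^{-3}$, so its slope is $-3W'(0)$. Using \eqref{flow}, we get
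\begin{align*}
Y'(s)\,\dot D&=Y'(s)\big(W'(r)-W'(s)\big)-Y''(r)W(r)+Y''(s)W(s)\\
&=-D\big(W'(r)-3W'(0)\big).
\end{align*}
Consequently
\[
\frac{d}{dT}\ln H^2=-\frac1{Y'(s)}\Big(\frac{2W(r)}r+W'(r)-3W'(0)\Big)>0,
\]
because $Y'(s)<0$, $W(0)=0$ and $W$ is strictly convex on $[0,2T)$.

By \eqref{phi}, $\varphi_x\ge2\sqrt{-c}$. Integrating gives $2\sqrt{-c}\le p$, so $H\le2pL\to0$ as $T\to0$. As $T\to\infty$, we have $L\to L_{p,k}$ and $\coth\frac s2\to p/k$. By \eqref{Y} and \eqref{Lpk},
\[
-4c\to p^2-k^2\coth^2(kL_{p,k})=\frac{p^2}{\cosh^2(pL_{p,k})}.
\]
Hence $H\to H_{p,k}$.
\end{proof}

\section*{Conclusion and open problems}

Together with the results of \cite{HR} for $p\ne q$, Theorem \ref{main} lists every solution of \eqref{P} in a doubly connected domain. By Theorem \ref{min}, none of the maps $u_{p,k}$ is minimizing. We do not treat the following two questions.

\medskip\noindent\textbf{Open problem 1:} What is the Morse index of $u_{p,k}$?

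\medskip\noindent\textbf{Open problem 2:} How does the count in Theorem \ref{surf} change if the circles have different radii or different axes?

\end{document}
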